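\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ET}{\overline{\mathbb{E}}_T}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Me}{\operatorname{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\po}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
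\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Unique ergodicity without growth conditions]
{Unique ergodicity of almost periodic stochastic parabolic-hyperbolic equations without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider degenerate parabolic-hyperbolic equations with additive noise in spaces of Besicovitch almost periodic functions, for any countable group of frequencies and coefficients of arbitrary growth. We show that Panov's nonlinearity-diffusivity condition is necessary and sufficient for every noise to admit at most one invariant measure with a given mean. When the frequencies form a lattice, we prove existence and mixing for a class containing all non-degenerate polynomial coefficients. For every other group existence fails for some noise; we prove it for a uniformly convex flux, constant degenerate diffusion and homogeneous noise.
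\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

This paper concerns the long-time behavior of almost periodic solutions of
\begin{equation}\label{eq}
du+\dv\bff(u)\,dt-D^2:\bfA(u)\,dt=\sum_{k\ge1}g_k(x)\,d\beta_k(t),\qquad u(0)=u_0,
\end{equation}
where $x\in\R^N$ and the $\beta_k$ are independent Brownian motions. We take $\bff\in C^2(\R;\R^N)$ and $\bfA\in C^2(\R;\R^{N\times N})$, and write $b=\bff'$, $\bfa=\bfA'$. The matrix $\bfa$ is symmetric and nonnegative. As in the periodic theory \cite{DHV,GH}, we assume that $\sigma=\bfa^{1/2}$ is locally H\"older continuous with an exponent $\alpha\in(1/2,1]$; this is automatic if $\bfA\in C^3$. No growth condition is imposed.

Fix a countable subgroup $\Gamma$ of $\R^N$. We may assume that it spans $\R^N$, since otherwise the problem involves fewer variables. Thus $\Gamma$ is discrete exactly when it is a lattice. Put $e_\lambda(x)=e^{i\lambda\cdot x}$. The uniform closure of the real trigonometric polynomials with frequencies in $\Gamma$ is identified with $C(\G)$, where $\G$ is the compact metrizable group dual to $\Gamma$. The space $\R^N$ acts on $\G$ by translations, with dense orbits. The mean value $\Me(v)$ is the integral of $v$ against the Haar probability measure $\mm$, and $L^1(\G)$ is the space of Besicovitch almost periodic functions with spectrum in $\Gamma$. We write
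$$
\|v\|_p=\|v\|_{L^p(\G)},\qquad \hat v(\lambda)=\Me(v\bar e_\lambda),\qquad L^1_m=\{v\in L^1(\G):\Me(v)=m\},
$$
and $[v]_R=\max(-R,\min(v,R))$. Derivatives are taken along $\R^N$. This defines $C^j(\G)$, with the norm $\max_{i\le j}\|D^iv\|_\infty$. We denote by $\rho_r$ an even mollifier on $\R^N$ supported in the ball of radius $r$. We also use the Bochner--Fej\'er kernels, which are even nonnegative trigonometric polynomials of mean one whose Fourier coefficients lie in $[0,1]$ and tend to $1$.

The noise is called \emph{admissible} if
\begin{equation}\label{noise}
g_k\in C^2(\G),\qquad \Me(g_k)=0,\qquad D_0:=\sum_{k\ge1}\|g_k\|_{C^2}^2<\infty,
\end{equation}
and this is assumed throughout. The mean of $u$ is then conserved, so uniqueness of invariant measures is a question about each $L^1_m$.

Our starting point is the main theorem of Espitia, Frid and Marroquin \cite[Theorem~1.2]{EFM}. There $\bff$ and $\bfA$ are Lipschitz, and $\Gamma$ is generated by finitely many $\Z$-independent vectors $2\pi\lambda_1,\dots,2\pi\lambda_P$. With $\theta_n=|n|^{-1}\sum_jn_j\lambda_j$, it is assumed that for some $\nu\in(1,2)$ and $\kappa_0\in(0,1)$
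\begin{equation}\label{EFM}
\sup_{\tau\in\R,\ n\in\Z^P\setminus\{0\}}\int_\R
\frac{\delta(\bfa(\xi)\theta_n\cdot\theta_n+\delta)}{(\bfa(\xi)\theta_n\cdot\theta_n+\delta)^2+\delta^\nu|b(\xi)\cdot\theta_n+\tau|^2}\,\frac{d\xi}{1+\xi^2}\le c\,\delta^{\kappa_0}.
\end{equation}
The conclusion is that there is a unique invariant measure, the mean being fixed. We shall see in Proposition~\ref{P:lattice} that \eqref{EFM} forces $\Gamma$ to be a lattice, so that the solutions it covers are periodic.

\subsection{Main results}

The first result constructs the dynamics. Compared with \cite[Theorem~1.1]{EFM}, it needs neither Lipschitz coefficients nor non-degeneracy, and the stability constant is $1$ for every $\Gamma$.

\begin{theorem}[Well-posedness]\label{T:1}
There are adapted random maps $S_t:L^1(\G)\to L^1(\G)$ such that, for $u_0\in C^\infty(\G)$, the solutions given by any approximating sequence (Definition~\ref{D:app}) converge to $S_tu_0$ in probability in $C([0,T];L^1(\G))$. Almost surely, for all $u_0,v_0\in L^1(\G)$, the path $t\mapsto S_tu_0$ is continuous and has constant mean, and $\|(S_tu_0-S_tv_0)^+\|_1$ is nonincreasing in $t$. The formula $P_t\varphi(u_0)=\E\varphi(S_tu_0)$ defines a Feller Markov semigroup.
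\end{theorem}

Say that $\lambda\in\R^N$ is \emph{degenerate} on an interval if $b\cdot\lambda$ is constant and $\bfa\lambda\cdot\lambda=0$ there. Panov's condition \cite{Pa2} at the value $m$ reads
\begin{equation}\label{Pm}
\text{no $\lambda\in\Gamma\setminus\{0\}$ is degenerate on a neighborhood of $m$.}
\end{equation}

\begin{theorem}[Uniqueness]\label{T:2}
If \eqref{Pm} holds, then for every admissible noise $P_t$ has at most one invariant measure on $L^1_m$. If \eqref{Pm} fails, there is more than one for the zero noise.
\end{theorem}

We say that \eqref{eq} is \emph{mixing on $L^1_m$} if it has a unique invariant measure $\mu_m$ there and, for all $u_0,v_0\in L^1_m$, as $t\to\infty$,
\begin{equation}\label{mix}
\|S_tu_0-S_tv_0\|_1\to0\quad\text{a.s.},\qquad P_t^*\delta_{u_0}\rightharpoonup\mu_m .
\end{equation}
For existence we use the qualitative condition
\begin{equation}\label{ND}
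\text{no $\lambda\in\R^N\setminus\{0\}$ is degenerate on a nonempty open interval,}
\end{equation}
and a condition saying that the nonlinearity does not fade too fast at infinity. To state the latter, set
$$
L_\lambda(\xi)=i\,b(\xi)\cdot\lambda+\bfa(\xi)\lambda\cdot\lambda,\qquad
\cL_\lambda(\xi,\zeta)=L_\lambda(\xi)+\overline{L_\lambda(\zeta)}.
$$
For $I=[k,k']$ let $\omega_I(\xi)=30|I|^{-5}(\xi-k)^2(k'-\xi)^2\one_I(\xi)$, a $C^1$ probability density, and let
$$
s_I(\lambda)^2=\iint|\cL_\lambda(\xi,\zeta)|^2\,\omega_I(\xi)\omega_I(\zeta)\,d\xi\,d\zeta .
$$
Let $B_I\ge1$ be the least constant such that $|I|\max_I|L_\lambda'|\le B_I\,s_I(\lambda)$ for all $\lambda\in\R^N$. It is finite because the $\cL_\lambda$ span a finite-dimensional subspace of $C^1(I\times I)$. Put
$$
\gamma_I=\min\Big\{1,\ \frac{|I|^2}{B_I}\min_{|\lambda|=1}s_I(\lambda)\Big\},\qquad
\Sigma(U)=\sup\sum_j\gamma_{I_j},
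$$
the supremum being over finite families of disjoint compact intervals $I_j\subset U$. The condition at infinity is
\begin{equation}\label{H}
\Sigma([K,2K])\to\infty\quad\text{and}\quad\Sigma([-2K,-K])\to\infty\qquad\text{as }K\to\infty .
\end{equation}

\begin{theorem}[Lattices]\label{T:3}
Let $\Gamma$ be a lattice and assume \eqref{ND}.
\begin{enumerate}
\item[(i)] If \eqref{H} holds, then for every admissible noise and every $m$ the equation is mixing on $L^1_m$, and $\int\|v\|_p^p\,d\mu_m(v)<\infty$ for all $p<\infty$.
\item[(ii)] Without \eqref{H}, if every $L^1_m$ carries an invariant measure, then the equation is mixing on every $L^1_m$.
\end{enumerate}
\end{theorem}

Given \eqref{ND}, condition \eqref{H} holds for all polynomial $\bff$ and $\bfA$, for the fluxes in the existence theorem of \cite{DV}, and for several classes of Lipschitz coefficients; see Proposition~\ref{P:ex}. One example is the Burgers flux $(u^2/2,\dots,u^{N+1}/(N+1))$ in any dimension, with any polynomial diffusion or none.

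When $\Gamma$ is not a lattice, no hypothesis on $\bff$ and $\bfA$ alone gives existence. It can be recovered from a structural assumption on the noise.

\begin{theorem}[General frequency groups]\label{T:4}
\leavevmode
\begin{enumerate}
\item[(i)] If $\Gamma$ is not discrete then, whatever $\bff$ and $\bfA$ are, there is an admissible noise for which $P_t$ has no invariant measure on $L^1(\G)$.
\item[(ii)] Let $\Gamma$ be arbitrary. Let $\bff=f\bfe_1$, where $\bfe_1=(1,0,\dots,0)$, $f''\ge\kappa>0$, and $f$ has polynomial growth. Let $\bfa$ be constant, with $\bfa+\bfe_1\otimes\bfe_1$ positive definite. Let the noise be $d(\po_1Z)$, where
$$
Z(t,x)=\sum_{k\ge1}z_k\big(\cos(\lambda_k\cdot x)\beta_{2k-1}(t)+\sin(\lambda_k\cdot x)\beta_{2k}(t)\big),
$$
$\lambda_k\in\Gamma$ and $\sum_k|z_k|(1+|\lambda_k|^3)<\infty$. Then the equation is mixing on every $L^1_m$.
\end{enumerate}
\end{theorem}

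Part (ii) includes the inviscid Burgers equation on the line forced at the frequencies $1$ and $\sqrt2$. In higher dimensions it includes equations with convection in $x_1$ and diffusion in the other variables only.

One limitation should be stated. Theorem~\ref{T:2} contains the uniqueness assertion of \cite[Theorem~1.2]{EFM}, and Theorem~\ref{T:3}(ii) strengthens the conclusion of that theorem to \eqref{mix}. However, \eqref{EFM} lets the nonlinearity fade at any polynomial rate and does not imply \eqref{H}. For coefficients satisfying \eqref{EFM} but not \eqref{H} we give no new proof of existence. We have not verified the existence statement of \cite{EFM}, and none of our proofs depends on it.

\subsection{Earlier works}

E, Khanin, Mazel and Sinai \cite{EKMS} constructed the invariant measure of the periodic inviscid Burgers equation, and Boritchev \cite{Bo} studied convex fluxes on the circle. On the $N$-torus, Debussche and Vovelle \cite{DV} assumed a power-type non-degeneracy condition and proved existence when $|\bff''(\xi)|\le C(1+|\xi|)$ and uniqueness when $\bff''$ is bounded. The latter restriction excludes every non-degenerate polynomial flux if $N\ge2$. Chen and Pang \cite{CPa} extended this approach to parabolic-hyperbolic equations. The papers \cite{EFM1,EFM} treat almost periodic data by reduction to these results. For homogeneous noise on the line, the Burgers equation is treated in \cite{BCK,DGR,Li}, and more general viscous equations in \cite{DDGLR}, where existence is obtained for an unbounded set of means. We know of no earlier existence theorem for forced inviscid equations in $L^1(\G)$ with $\Gamma$ not discrete.

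Several of our tools come from elsewhere. The doubling of variables follows \cite{CP1,DHV,GH}, and its use to produce a Cauchy sequence is as in \cite{DGG}. The decay of unforced solutions under \eqref{Pm} is due to Panov; see \cite{Pa2} for periodic solutions and \cite{Pa1} for almost periodic conservation laws. We include a short proof for our smoother coefficients, using time translates as in \cite{CP2}. Combining contraction with periods of small noise is the method of \cite{DV,CPa}, and our existence criterion is in the spirit of Lasota and Szarek \cite{LS}. In Section~\ref{S:7} we use the shear invariance of the noise, exploited in \cite{BCK} and, for general Lagrangians, by Bakhtin and Dow \cite{BD}. We bound the flux through the growth of the potential, as in \cite{DGR,DDGLR}.

The main new ingredient is Proposition~\ref{P:win}. It bounds the oscillation of $u$ across an interval of values linearly by the time $u$ spends in that interval, and it involves the coefficients only on that interval. Its proof uses a quadratic functional related to the interaction functional of \cite{GP} and the multipliers of \cite{JLT,AL}, together with the localized dissipation bound of \cite{DV}.

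\subsection{Plan of the paper}

Section~\ref{S:2} introduces the approximate solutions, and Section~\ref{S:3} proves Theorem~\ref{T:1}. Section~\ref{S:4} contains the proof of Theorem~\ref{T:2} and a criterion for existence. The level-set estimate is proved in Section~\ref{S:5}. Theorems~\ref{T:3} and~\ref{T:4} are proved in Sections~\ref{S:6} and~\ref{S:7}. The appendix contains a multiplier lemma.

\section{Approximate solutions}\label{S:2}

\subsection{Regular problems}

We call $(b,\sigma,g)$ \emph{regular} if $b$ and $\sigma$ are smooth with bounded derivatives of every positive order, $\sigma$ is symmetric, bounded and uniformly positive definite, and the $g_k$ are mean-zero functions in $C^\infty(\G)$, of which only finitely many are nonzero.

Consider such a problem with $u_0\in C^\infty(\G)$. For each path of $J=\sum g_k\beta_k$, the function $w=u-J$ solves a uniformly parabolic quasilinear equation on $\R^N$. The maximum principle gives, on $[0,T]$,
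$$
\|w(t)\|_\infty\le C\big(1+\|u_0\|_\infty+\sup_{[0,T]}\|J\|_{C^2}\big)^2\exp\big(C\sup_{[0,T]}\|J\|_{C^1}\big),
$$
and the right side has all moments. If $J=0$, then $\|u(t)\|_\infty\le\|u_0\|_\infty$. By the classical theory \cite[Chapter~V, Theorem~8.1]{LSU} and Schauder estimates, there is a unique classical solution with bounded $x$-derivatives of all orders. Only the H\"older continuity of the $\beta_k$ is used here. The difference of two translates of $w$ solves a linear equation with bounded coefficients, whence
$$
\|w(t,\cdot+z)-w(t)\|_\infty\le C\big(\|u_0(\cdot+z)-u_0\|_\infty+\sup_{[0,T]}\|J(\cdot+z)-J\|_{C^2}\big),
$$
with $C$ depending on the path. So $u(t)\in C^\infty(\G)$.

The mean of $u$ is constant. The difference $d=u-v$ of two solutions solves $\po_td=\dv(\bfa(u)\nabla d+cd)$ with a bounded field $c$, so $\|(u-v)^+\|_1$ is nonincreasing.

Put $q=\frac12\sum_kg_k^2-|\sigma(u)\nabla u|^2$. For convex $\eta\in C^2$ with $\eta''$ of polynomial growth, It\^o's formula gives
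\begin{equation}\label{energy}
\E\Me\eta(u(t))+\E\int_0^t\Me\big(\eta''(u)|\sigma(u)\nabla u|^2\big)ds\le\Me\eta(u_0)+\frac{D_0}2\,\E\int_0^t\Me\eta''(u)\,ds .
\end{equation}
In particular, with a constant independent of $b$ and $\sigma$,
\begin{equation}\label{Lp}
\sup_{t\le T}\E\|u(t)\|_p^p\le C(p,T,D_0,\|u_0\|_\infty).
\end{equation}
Let $c_\lambda(v,\xi)=\Me(\one_{v>\xi}\,\bar e_\lambda)$. For $\psi\in C_c^1(\R)$, It\^o's formula for a primitive of $\psi$ gives the kinetic equation in Fourier variables:
\begin{multline}\label{kin}
d\int\psi\,c_\lambda(u,\xi)\,d\xi=-\int\psi L_\lambda\,c_\lambda(u,\xi)\,d\xi\,dt\\
+\Me\big(\bar e_\lambda\psi'(u)q\big)\,dt+\sum_k\Me\big(\bar e_\lambda\psi(u)g_k\big)\,d\beta_k .
\end{multline}

From now on $(b,\sigma,g)$ denotes the data of \eqref{eq}.

\begin{definition}\label{D:app}
An \emph{approximating sequence} consists of regular $(b_n,\sigma_n,g^n)$ such that $b_n\to b$ and $\sigma_n\to\sigma$ locally uniformly, $\|g_k^n\|_{C^2}\le\|g_k\|_{C^2}$, and $g_k^n\to g_k$ uniformly for each $k$. The corresponding solutions are denoted by $u_n$.
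\end{definition}

The standard example is obtained by freezing $b$ and $\sigma$ outside $[-n,n]$, mollifying them, adding $n^{-1}\mathrm{Id}$ to $\sigma$, and convolving $g_1,\dots,g_n$ with a Bochner--Fej\'er kernel.

\subsection{A stability estimate}

\begin{lemma}\label{L:stab}
Given $M,T,\ve>0$, there is $\delta>0$ with the following property. For $i=1,2$ let $(b_i,\sigma_i,g^i)$ be regular, with $\sum_k\|g_k^i\|_{C^2}^2\le D_0$, and put $\bfa_i=\sigma_i^2$ and $\cN_iu=\dv(\bfa_i(u)\nabla u)-b_i(u)\cdot\nabla u$. Let $V(t)$ be a finite linear combination of mean-zero functions in $C^\infty(\G)$ with deterministic H\"older coefficients, and $V(0)=0$. Let
$$
du=\cN_1u\,dt+dV+\sum_kg_k^1\,d\beta_k,\qquad dv=\cN_2v\,dt+\sum_kg_k^2\,d\beta_k,
$$
with $u(0)=v(0)=u_0\in C^\infty(\G)$ and $\|u_0\|_{C^1}\le M$. Suppose that
$$
\sup_{|\xi|\le1/\delta}\big(|b_i-b|+|\sigma_i-\sigma|\big)\le\delta,\qquad\sum_k\|g_k^1-g_k^2\|_\infty^2\le\delta,\qquad\sup_{t\le T}\|V\|_{C^2}\le\delta .
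$$
Then $\E\|u(\tau)-v(\tau)\|_1\le\ve$ for every stopping time $\tau\le T$.
\end{lemma}

\begin{proof}
Put $w=u-V$. We use parameters $R\ge2$ and $r,h\in(0,1)$, and choose $\delta$ last. Constants may depend on $M,T,D_0,b,\sigma$.

\emph{Step 1: large values.} Take $\eta$ with $\eta(0)=\eta'(0)=0$, $\eta''\in C_c(\R;[0,1])$ and $\eta''=1$ on $[-4R,4R]$. Then $R(|s|-R)^+\le\eta(s)\le s^2/2$. By Young's inequality,
$$
\Me\big(\eta'(w)\dv(\bfa_1(u)\nabla u)\big)\le-\tfrac12\Me\big(\eta''(w)|\sigma_1(u)\nabla u|^2\big)+\tfrac12\Me\big(\eta''(w)|\sigma_1(u)\nabla V|^2\big).
$$
Let $\bff_1'=b_1$. The divergence of $\int_{-\infty}^w\eta''(\xi)\bff_1(\xi+V)\,d\xi$ has mean zero, so
$$
-\Me\big(\eta'(w)\dv\bff_1(u)\big)=-\Me\int_{-\infty}^w\eta''(\xi)\,b_1(\xi+V)\cdot\nabla V\,d\xi\le C_R\delta .
$$
For small $\delta$, It\^o's formula therefore gives
\begin{equation}\label{big}
R\,\E\Me(|w(\tau)|-R)^++\E\int_0^\tau\Me\big(\one_{|w|\le4R}|\sigma_1(u)\nabla u|^2\big)dt\le C,
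\end{equation}
with $C$ independent of $R$. The same holds for $v$.

\emph{Step 2: doubling of variables.} Let $\phi\in C_c^\infty((-3R,3R);[0,1])$ equal $1$ on $[-R,R]$, with $|\phi'|\le1/R$. Let $\theta_h$ be a mollifier on $\R$ supported in $[-h,h]$. Set
$$
\psi(\xi,\zeta)=\theta_h(\xi-\zeta)\phi(\zeta),\qquad\Psi(s,s')=\int_{\xi<s}\int_{\zeta>s'}\psi\,d\zeta\,d\xi .
$$
Then $([s]_R-[s']_R)^+-h\le\Psi\le(s-s')^++h$. With subscripts denoting partial derivatives,
\begin{equation}\label{Psi}
\Psi_{12}=-\psi,\qquad|\Psi_{11}-\psi|\le R^{-1}\one_{|s|\le4R},\qquad|\Psi_{22}-\psi|\le R^{-1}\one_{|s'|\le4R}.
\end{equation}
Write $x=y+z$ with $y\in\G$, $z\in\R^N$, and let $\la\cdot\ra$ denote integration against $d\mm(y)\,dz$. Below $u,w,V$ are evaluated at $x$, $v$ at $y$, $\rho_r$ at $z=x-y$, and $\Psi,\psi$ at $(w,v)$. Put
$$
\Theta=\rho_r(x-y)\,\psi(\xi-V(x),\zeta),\qquad\lb F\rb=\Big\la\int_{\xi<u}\int_{\zeta>v}F\,d\zeta\,d\xi\Big\ra,
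$$
and $X=\sigma_1(u)\nabla u$, $Y=\sigma_2(v)\nabla v$. Integration by parts in $x$ and $y$ gives
\begin{align*}
\la\rho_r\Psi_1\cN_1u\ra&=\lb b_1(\xi)\cdot\nabla_x\Theta+\bfa_1(\xi):D_x^2\Theta\rb-\la\rho_r\Psi_{11}|X|^2\ra,\\
\la\rho_r\Psi_2\cN_2v\ra&=\lb b_2(\zeta)\cdot\nabla_y\Theta+\bfa_2(\zeta):D_y^2\Theta\rb-\la\rho_r\Psi_{22}|Y|^2\ra,\\
0&=\lb2\sigma_1(\xi)\sigma_2(\zeta):D_xD_y\Theta\rb+2\la\rho_r\psi\,X\cdot Y\ra .
\end{align*}
Add these identities. By \eqref{Psi}, the last terms sum to $-\la\rho_r\psi|X-Y|^2\ra\le0$ plus an error, and by \eqref{big} the expected time integral of the error is at most $C/R$. In the double brackets, the terms containing a derivative of $V$ are bounded by $C_{R,r,h}\delta$. The other terms sum to
$$
\lb\psi(\xi-V,\zeta)\big((b_1(\xi)-b_2(\zeta))\cdot\nabla\rho_r+(\sigma_1(\xi)-\sigma_2(\zeta))^2:D^2\rho_r\big)\rb ,
$$
which is at most $C_R(h/r+h^{2\alpha}/r^2)+C_{R,r}\delta$. By \eqref{Psi}, the It\^o correction of $\la\rho_r\Psi\ra$ is at most
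$$
\tfrac12\Big\la\rho_r\psi\sum_k|g_k^1(x)-g_k^2(y)|^2\Big\ra+\frac{D_0}R\le C\,\frac{r^2+\delta}h+\frac{D_0}R .
$$
Initially $\la\rho_r\Psi\ra\le Mr+h$. Using \eqref{big} to remove the truncation, we obtain
$$
\E\la\rho_r(w-v)^+\ra(\tau)\le\frac CR+Mr+2h+C_R\Big(\frac hr+\frac{h^{2\alpha}}{r^2}+\frac{r^2}h\Big)+C_{R,r,h}\delta .
$$

\emph{Step 3: conclusion.} The same bound holds for the pair $(v,v)$. Since $\rho_r$ is even and
$(w(x)-v(x))^+\le(w(x)-v(y))^++(v(y)-v(x))^+$, twice this bound controls $\E\|(w-v)^+(\tau)\|_1$. The means of $w$ and $v$ agree, so $\|u-v\|_1\le2\|(w-v)^+\|_1+\delta$. Choose $R$ large, then $h=r^\theta$ with $1/\alpha<\theta<2$ and $r$ small, and finally $\delta$ small.
\end{proof}

\section{Existence of semigroup solutions}\label{S:3}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Let $u_0\in C^\infty(\G)$. Apply Lemma~\ref{L:stab} to $u_n$ and $u_{n'}$ with $V=0$, stopping when their distance reaches $\sqrt\ve$. This shows that $(u_n)$ is Cauchy in probability in $C([0,T];L^1(\G))$. Interlacing two approximating sequences shows that the limit does not depend on the sequence.

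Conservation of the mean and monotonicity of $\|(u-v)^+\|_1$ pass to the limit, simultaneously for a countable dense set of data. Hence $S_t$ extends by continuity to $L^1(\G)$, with the stated properties. The regular solution maps are $1$-Lipschitz and have the flow property. In the limit, for each $s$,
\begin{equation}\label{flow}
S_{s+t}=S_t^{(s)}S_s\quad\text{a.s.},
\end{equation}
where $S^{(s)}$ is driven by $\beta_k(s+\cdot)-\beta_k(s)$. This gives the Markov property, and contraction gives the Feller property.
\end{proof}

\begin{remark}
If $\Gamma$ is a lattice, the usual passage to the limit in the kinetic formulation shows that $S_tu_0$ is a kinetic solution. Such solutions are unique \cite[Theorem~1.1]{GH}, so $P_t$ is the semigroup considered in \cite{DV,CPa,EFM}. The proofs below use only the construction just given.
\end{remark}

Let $S_t^0$ be the solution map for the zero noise. It commutes with translations by $\R^N$, hence by $\G$, and does not increase the supremum norm.

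\begin{lemma}\label{L:quiet}
Given $M,T,\ve>0$, there is an event $E$ of positive probability, depending only on the noise on $[0,T]$, such that
$$
\E\big[\|S_Tu_0-S_T^0u_0\|_1\,\big|\,E\big]\le\ve\qquad\text{whenever }\|u_0\|_{C^1}\le M .
$$
\end{lemma}

\begin{proof}
By Bochner--Fej\'er approximation we may take $u_0$ smooth. Let $\delta$ be given by Lemma~\ref{L:stab} and choose $j$ with $\sum_{k>j}\|g_k\|_{C^2}^2\le\delta$. The event
$$
E=\Big\{\sup_{t\le T}\sum_{k\le j}\|g_k\|_{C^2}|\beta_k(t)|\le\delta\Big\}
$$
has positive probability. Condition on paths $\beta_1,\dots,\beta_j$ in $E$. For large $n$ the lemma applies with both sets of coefficients equal to $(b_n,\sigma_n)$ and with $V=\sum_{k\le j}g_k^n\beta_k$, $g_k^1=g_k^n\one_{k>j}$, $g^2=0$. Let $n\to\infty$ and use Fatou's lemma.
\end{proof}

\section{Asymptotic behavior}\label{S:4}

\subsection{The unforced equation}

\begin{proposition}[{\em cf.} \cite{Pa1,Pa2}]\label{P:decay}
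Under \eqref{Pm}, $S_t^0u_0\to m$ in $L^1(\G)$ as $t\to\infty$, uniformly for $u_0$ in compact subsets of $L^1_m$.
\end{proposition}

\begin{proof}
By contraction it suffices to treat one trigonometric polynomial $u_0$. The orbit $u(t)=S_t^0u_0$ is bounded, and $\|u(t,\cdot+y)-u(t)\|_1\le\|u_0(\cdot+y)-u_0\|_1$ for $y\in\G$. It is therefore precompact in $L^1(\G)$. Let $v=\lim u(t_j)$ with $t_j\to\infty$, and put $v(t)=S_t^0v=\lim u(t_j+t)$. We must show that $v=m$.

By \eqref{energy} and \eqref{kin} for the approximations, the function
$$
t\mapsto\int\psi\,c_\lambda(u(t),\xi)\,d\xi+\int_0^t\!\!\int\psi L_\lambda\,c_\lambda(u(s),\xi)\,d\xi\,ds
$$
has total variation at most $\frac12\|\psi'\|_\infty\|u_0\|_2^2$ on $[0,\infty)$. The corresponding function for $v(t)$ is thus constant, for every $\psi$. Hence
\begin{equation}\label{free}
c_\lambda(v(t),\xi)=e^{-tL_\lambda(\xi)}c_\lambda(v,\xi),\qquad t\ge0 .
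\end{equation}
This holds for every $\xi$, because both sides are right-continuous in $\xi$.

Taking $\lambda=0$ shows that $\mm(v(t)>\xi)=\sum_\lambda|c_\lambda(v(t),\xi)|^2$ does not depend on $t$. So $\bfa(\xi)\lambda\cdot\lambda=0$ whenever $c_\lambda(v,\xi)\ne0$. Suppose now that $|c_\lambda(v,\cdot)|$ is bounded away from zero on an interval $I$. The total variation of $c_\lambda(v(t),\cdot)$ is at most $1$. By \eqref{free}, the variation of $e^{-itb\cdot\lambda}$ on $I$, which equals $t\int_I|b'\cdot\lambda|$, is bounded in $t$. Thus $\lambda$ is degenerate on $I$.

For $\lambda\ne0$, the one-sided limits of $c_\lambda(v,\cdot)$ at $m$ are $\widehat{\one_{v>m}}(\lambda)$ and $-\widehat{\one_{v<m}}(\lambda)$. If both were nonzero, $\lambda$ would be degenerate on both sides of $m$, hence by continuity on a neighborhood of $m$. So one of them vanishes, and Parseval's identity gives
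$$
0=\Me(\one_{v>m}\one_{v<m})=\mm(v>m)\,\mm(v<m).
$$
Since $\Me(v)=m$, we conclude that $v=m$.
\end{proof}

\subsection{Uniqueness}

\begin{definition}
A set $\cK\subset L^1_m$ is \emph{relaxing} if it is bounded in $C^1(\G)$ and $S_t^0v\to m$ in $L^1(\G)$ uniformly for $v\in\cK$.
\end{definition}

Finite unions of relaxing sets are relaxing. Such sets need not be precompact when $\Gamma$ is not discrete. Distances below are taken in $L^1(\G)$.

\begin{lemma}\label{L:couple}
Let $\cK$ be relaxing and $\ve>0$. There is $C=C(\cK,\ve)$ such that, for any two solutions $u,v$ whose initial data are jointly independent of the noise,
$$
\PP\big(\|u(t)-v(t)\|_1>12\ve\big)\le\frac Ct+\frac1t\int_0^t\varsigma(s)\,ds,
$$
where $\varsigma(s)=\PP(\dist(u(s),\cK)>\ve)+\PP(\dist(v(s),\cK)>\ve)$.
\end{lemma}

\begin{proof}
Choose $T$ with $\|S_T^0w-m\|_1\le\ve$ for $w\in\cK$, and take $E$ from Lemma~\ref{L:quiet}. If $\dist(w,\cK)\le\ve$, then $\E[\|S_Tw-m\|_1\,|\,E]\le3\ve$. For two such data $w,w'$, Markov's inequality gives
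$$
\PP(\|S_Tw-S_Tw'\|_1\le12\ve)\ge p:=\PP(E)/2 .
$$
Let $\pi(s)=\PP(\|u(s)-v(s)\|_1>12\ve)$. The distance between the solutions is nonincreasing, so \eqref{flow} yields $\pi(s)-\pi(s+T)\ge p\,(\pi(s)-\varsigma(s))$. Integrating over $[0,t]$ gives $T\ge p\,\big(t\pi(t)-\int_0^t\varsigma\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
Assume \eqref{Pm}, and let $\mu,\mu'$ be invariant measures on $L^1_m$. By separability there is a finite set $\cK\subset L^1_m$ of trigonometric polynomials whose $\ve$-neighborhood has mass at least $1-\ve$ for both. By Proposition~\ref{P:decay}, $\cK$ is relaxing. Lemma~\ref{L:couple}, applied to data with laws $\mu$ and $\mu'$, shows that the Prokhorov distance between $\mu$ and $\mu'$ is at most $12\ve$. Hence $\mu=\mu'$.

Conversely, let $\lambda\in\Gamma\setminus\{0\}$ be degenerate near $m$. There $b\cdot\lambda$ equals a constant $c$ and $\sigma\lambda=0$. For small $\ve$ and large $n$, the standard approximation with zero noise has the solutions
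$$
m+\ve e^{-t|\lambda|^2/n^2}\cos(\lambda\cdot x-ct+\varphi).
$$
Let $n\to\infty$ and take $\varphi$ uniform on $[0,2\pi]$. This gives an invariant measure on $L^1_m$ different from $\delta_m$.
\end{proof}

\subsection{A criterion for existence}

For a process $X$ we write $\ET X=T^{-1}\int_0^T\E X(t)\,dt$.

\begin{definition}
A function $u_0\in L^1_m$ is \emph{tame} if for every $\ve>0$ there is a relaxing set $\cK\subset L^1_m$ such that
$\limsup_{T\to\infty}\ET\one_{\dist(S_tu_0,\cK)>\ve}\le\ve$.
\end{definition}

\begin{proposition}\label{P:tame}
\leavevmode
\begin{enumerate}
\item[(i)] If $u_0,v_0\in L^1_m$ are limits of tame functions, then $\|S_tu_0-S_tv_0\|_1\to0$ a.s.
\item[(ii)] If the constant $m$ is tame, then $\mu^T=T^{-1}\int_0^TP_t^*\delta_m\,dt$ converges weakly to an invariant measure on $L^1_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
For tame data, apply Lemma~\ref{L:couple} to the union of the two relaxing sets. The distance between the solutions tends to zero in probability, hence a.s.\ by monotonicity. Contraction extends this to limits of tame data.

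For (ii), fix $\ve$ and the corresponding $\cK$. Apply Lemma~\ref{L:couple} with $v(0)=m$ and $u(0)$ of law $\mu^T$. For $s\le t$, the law of $u(s)$ differs from $\mu^T$ by at most $t/T$ on each Borel set. Fix $t$ large. Then for all sufficiently large $T$ the right side in the lemma is at most $5\ve$, and $\mu^T$ is within Prokhorov distance $12\ve$ of $P_t^*\delta_m$. So $(\mu^T)$ is Cauchy in a complete metric. Its limit is invariant by the Feller property.
\end{proof}

Once an invariant measure exists on $L^1_m$, the first limit in \eqref{mix} implies both the second limit and uniqueness: take $v_0$ distributed according to that measure.

\section{Regularity of level sets}\label{S:5}

In this section $\Gamma$ is arbitrary, \eqref{ND} holds, and $u(t)=S_tu_0$ with $u_0\in C^\infty(\G)$. For a compact interval $I$ put
$$
\chi_I(s)=\int_{-\infty}^s\omega_I(\xi)\,d\xi,\qquad\eta_I(s)=\int_I(s-\xi)^+d\xi .
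$$
Thus $\chi_I$ rises from $0$ to $1$ across $I$, and $\eta_I''=\one_I$. One checks that $\chi_I\le20|I|^{-2}\eta_I$.

\begin{proposition}\label{P:win}
Let $\tau,T>0$ and $W_\lambda=1-\exp(-\tau^2s_I(\lambda)^2)$. With $C$ depending only on $N$,
$$
\ET\sum_{\lambda\in\Gamma}W_\lambda\big|\widehat{\chi_I(u)}(\lambda)\big|^2\le C\,\ET\mm(u\in I)+\frac{C\tau B_I}{|I|^2}\Big(D_0\,\ET\mm(u\in I)+\frac{\Me\eta_I(u_0)}T\Big).
$$
\end{proposition}

\begin{proof}
We drop the index $I$ and put $A=\tau B/|I|^2$.

\emph{Step 1: the functional.} Fix a Bochner--Fej\'er kernel $F$ and define
\begin{gather*}
k_\lambda(\xi,\zeta)=\hat F(\lambda)\,\omega(\xi)\omega(\zeta)\,\overline{\cL_\lambda(\xi,\zeta)}\int_0^{\tau^2}e^{-rs(\lambda)^2}dr,\\
Q(v)=\sum_\lambda\iint k_\lambda(\xi,\zeta)\,c_\lambda(v,\xi)\overline{c_\lambda(v,\zeta)}\,d\xi\,d\zeta .
\end{gather*}
The sum is finite, and $Q$ is real because $\overline{\cL_\lambda(\xi,\zeta)}=\cL_\lambda(\zeta,\xi)$. In terms of $k(y;\xi,\zeta)=\sum_\lambda k_\lambda(\xi,\zeta)\bar e_\lambda(y)$,
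$$
Q(v)=\iint_{\G^2}\int_{\xi<v(x)}\int_{\zeta<v(y)}k(x-y;\xi,\zeta)\,d\zeta\,d\xi\,d\mm(x)\,d\mm(y).
$$
The definition of $B$ gives $|\cL_\lambda|\le3Bs(\lambda)$ and $|\po_\xi(\omega(\xi)\cL_\lambda)|\le CB|I|^{-2}s(\lambda)$ on $I\times I$, for all $\lambda\in\R^N$. Both expressions are polynomials of degree at most two in $\lambda$. By \eqref{ND}, Lemma~\ref{L:mult} applies to $\Pi=s^2$ and provides a majorant $H_0$. Put $H(y)=\int F(y+z)H_0(z)\,dz$. Then $\Me(H)\le C\tau$ and
\begin{equation}\label{ker}
|k|\le3B\,\omega(\xi)\omega(\zeta)H(y),\qquad|\po_\xi k|\le CB|I|^{-2}\one_I(\xi)\,\omega(\zeta)H(y),
\end{equation}
with the symmetric bound for $\po_\zeta k$. In particular,
\begin{equation}\label{Q}
|Q(v)|\le CB\tau\Me\chi(v)\le CA\Me\eta(v).
\end{equation}

\emph{Step 2: its evolution.} Each $k_\lambda$ is a sum of two products of $C_c^1$ functions of one variable. So \eqref{kin} and It\^o's product rule give
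$$
dQ(u_n)=(-\mathcal D_n+\mathcal R_n)\,dt+d(\text{martingale}).
$$
Here, with $\cL_\lambda^n$ formed from $(b_n,\sigma_n)$,
$$
\mathcal D_n=\sum_\lambda\iint k_\lambda\cL_\lambda^n\,c_\lambda(u_n,\xi)\overline{c_\lambda(u_n,\zeta)}\,d\xi\,d\zeta,
$$
and $\mathcal R_n$ is the integral over $(x,y)\in\G^2$ of
\begin{multline*}
q_n(x)\int_{\zeta<u_n(y)}\po_\xi k(x-y;u_n(x),\zeta)\,d\zeta+q_n(y)\int_{\xi<u_n(x)}\po_\zeta k(x-y;\xi,u_n(y))\,d\xi\\
+k(x-y;u_n(x),u_n(y))\sum_jg_j^n(x)g_j^n(y).
\end{multline*}
By \eqref{ker},
$$
|\mathcal R_n|\le CA\Me\big(\one_I(u_n)(D_0+|\sigma_n(u_n)\nabla u_n|^2)\big).
$$
Inequality \eqref{energy} extends to $\eta=\eta_I$, by letting continuous functions decrease to $\one_I$. It controls both the dissipation in $\mathcal R_n$ and, through \eqref{Q}, the final value of $Q$. Therefore
\begin{equation}\label{Dup}
\ET\mathcal D_n\le CA\big(D_0\,\ET\mm(u_n\in I)+T^{-1}\Me\eta(u_0)\big).
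\end{equation}

\emph{Step 3: coercivity.} Replacing $\cL_\lambda^n$ by $\cL_\lambda$ changes $\mathcal D_n$ by a quantity tending to zero uniformly as $n\to\infty$. It turns $\mathcal D_n$ into $\mathcal D(u_n)$, where
$$
\mathcal D(v)=\sum_{\lambda\ne0}\hat F(\lambda)W_\lambda\iint p_\lambda(\xi,\zeta)\operatorname{Re}\big(c_\lambda(v,\xi)\overline{c_\lambda(v,\zeta)}\big)\,d\xi\,d\zeta
$$
and $p_\lambda=\omega(\xi)\omega(\zeta)|\cL_\lambda|^2/s(\lambda)^2$ is a probability density on $I\times I$.

Let $\varphi_1,\dots,\varphi_d$ be an orthonormal basis of the span of the $\cL_\lambda$ in $L^2(\omega\otimes\omega)$; here $d\le N+N^2$. By the Cauchy--Schwarz inequality,
$$
p_\lambda\le p_*:=\omega(\xi)\omega(\zeta)\sum_i|\varphi_i|^2\quad\text{for all }\lambda\ne0,\qquad\iint p_*=d .
$$
For $\xi\in I$ write $\one_{v>\xi}=\chi(v)+r_\xi$. Then $|r_\xi|\le\one_{v\in I}$, so $\sum_\lambda|\hat r_\xi(\lambda)|^2\le\mm(v\in I)$. Moreover,
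$$
\operatorname{Re}\big(c_\lambda(v,\xi)\overline{c_\lambda(v,\zeta)}\big)\ge\tfrac12|\widehat{\chi(v)}(\lambda)|^2-\tfrac32|\hat r_\xi(\lambda)|^2-\tfrac32|\hat r_\zeta(\lambda)|^2 .
$$
It follows that
$$
\mathcal D(v)\ge\tfrac12\sum_\lambda\hat F(\lambda)W_\lambda|\widehat{\chi(v)}(\lambda)|^2-3d\,\mm(v\in I).
$$
Combine this with \eqref{Dup} and let $n\to\infty$. Since $I$ is closed, $\limsup_n\ET\mm(u_n\in I)\le\ET\mm(u\in I)$. Finally let $\hat F\to1$.
\end{proof}

\begin{corollary}\label{C:reg}
For every $R>0$,
$$
\lim_{r\to0}\limsup_{T\to\infty}\ET\big\|[u]_R-\rho_r*[u]_R\big\|_2^2=0 .
$$
\end{corollary}

\begin{proof}
Divide $[-R,R]$ into intervals $I_j$ of equal length $h$. The function $U=-R+h\sum_j\chi_{I_j}(u)$ satisfies $|U-[u]_R|\le h$. Choose $\tau$ so that $D_0\tau B_{I_j}\le h^2$ for all $j$.

By \eqref{ND}, $s_{I_j}(\lambda)^2\ge c\min(|\lambda|^2,|\lambda|^4)$ with $c>0$. Also $|1-\hat\rho_r(\lambda)|\le\min(2,r^2|\lambda|^2)$. So for small $r$ we have $|1-\hat\rho_r(\lambda)|^2\le8W_\lambda$ for all $\lambda$ and for each $I_j$. Proposition~\ref{P:win} and the Cauchy--Schwarz inequality give
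$$
\ET\|U-\rho_r*U\|_2^2\le CRh\sum_j\ET\mm(u\in I_j)+O(T^{-1})\le2CRh+O(T^{-1}).
$$
Since $h$ is arbitrarily small, the result follows.
\end{proof}

\section{The periodic case}\label{S:6}

\subsection{Moments and mixing}

Let $\Gamma$ be a lattice, so that $\G$ is an $N$-torus, and assume \eqref{ND}.

\begin{proposition}\label{P:mom}
Under \eqref{H}, $\sup_{T>0}\ET\|S_tu_0\|_p^p<\infty$ for all $u_0\in C^\infty(\G)$ and $1\le p<\infty$.
\end{proposition}

\begin{proof}
Let $u=S_tu_0$, $K\ge K_0>\|u_0\|_\infty$ and $I\subset[K,2K]$. Then $\eta_I(u_0)=0$. Apply Proposition~\ref{P:win} with $1/\tau=\min_{|\lambda|=1}s_I(\lambda)$. We have $\tau s_I(\lambda)\ge\min(|\lambda|,|\lambda|^2)$, so $W_\lambda\ge c(\Gamma)>0$ on $\Gamma\setminus\{0\}$. The variance of $\chi_I(u)$ on $\G$ is at least $\mm(u>2K)\,\mm(u<K)$. Hence
$$
\gamma_I\,\ET\big[\mm(u>2K)\,\mm(u<K)\big]\le C\,\ET\mm(u\in I),
$$
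with $C=C(N,\Gamma,D_0)$. Sum over disjoint intervals and use \eqref{H}. This gives
$$
\ET\big[\mm(u>2K)\,\mm(u<K)\big]\le\ve(K_0)\,\ET\mm(u\ge K),
$$
where $\ve(K_0)$ does not depend on $T$ or $K$ and tends to $0$ as $K_0\to\infty$. The same holds for $-u$, whose equation has coefficients $b(-\xi)$ and $\bfa(-\xi)$. So the functional
$$
\mathcal O(v)=\int_{K_0}^\infty K^{p-1}\big[\mm(v>2K)\mm(v<K)+\mm(v<-2K)\mm(v>-K)\big]dK
$$
satisfies
\begin{equation}\label{osc}
\ET\mathcal O(u)\le\ve(K_0)\,\ET\|u\|_p^p .
\end{equation}

We claim that $\|v\|_p^p\le C_p(\mathcal O(v)+K_0^p)$ whenever $|\Me(v)|\le K_0$. By symmetry we may suppose that $v$ has a median $k\ge0$. Then $\mm(v>-K)\ge1/2$ for $K>0$, so $\|v^-\|_p^p\le C_p(\mathcal O(v)+K_0^p)$. Next, $k/2\le\Me(v^+)\le K_0+\|v^-\|_p$. Finally $\mm(v<K)\ge1/2$ for $K>k$, so $\|v^+\|_p^p\le C_p(\mathcal O(v)+K_0^p+k^p)$. This proves the claim.

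By \eqref{Lp} and Fatou's lemma, $\ET\|u\|_p^p$ is finite. Choose $K_0$ with $C_p\ve(K_0)\le1/2$. The claim and \eqref{osc} give $\ET\|u\|_p^p\le2C_pK_0^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
Let $u_0\in L^1_m$ be a trigonometric polynomial and $u=S_tu_0$. Suppose that
\begin{equation}\label{UI}
\lim_{R\to\infty}\limsup_{T\to\infty}\ET\one_{\|u-[u]_R\|_1>\ve}=0\qquad\text{for all }\ve>0 .
\end{equation}
Put $U=\rho_r*[u]_R$. The function $U-\Me(U)+m$ is within $2\|u-U\|_1$ of $u$ and belongs to $\cK=\{v\in L^1_m:\|v\|_{C^1}\le M\}$ for some $M=M(R,r,m)$. On the torus $\cK$ is precompact, hence relaxing by Proposition~\ref{P:decay}. By \eqref{UI} and Corollary~\ref{C:reg}, $u_0$ is tame. In view of Proposition~\ref{P:tame}, mixing follows once \eqref{UI} is known for all such $u_0$.

In case (i), \eqref{UI} follows from Proposition~\ref{P:mom}. The moments of $\mu_m=\lim\mu^T$ are finite by lower semicontinuity.

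In case (ii), let $\mu_c$ be invariant on $L^1_c$. We first show that its support contains the constant $c$. Given $\ve>0$, choose a trigonometric polynomial $v\in L^1_c$ whose $\ve$-neighborhood has positive mass, and $T$ with $\|S_T^0v-c\|_1\le\ve$. By Lemma~\ref{L:quiet}, $\PP(\|S_Tv-c\|_1\le3\ve)>0$. By contraction and invariance, the $4\ve$-neighborhood of $c$ has positive mass.

Now compare $S_tc$ with a solution whose initial datum has law $\mu_c$ and is independent of the noise. For all $t$,
$$
\mu_c\big(\|v-c\|_1\le\ve\big)\,\PP\big(\|S_tc-[S_tc]_R\|_1>2\ve\big)\le\mu_c\big(\|v-[v]_R\|_1>\ve\big).
$$
The right side tends to zero as $R\to\infty$, so \eqref{UI} holds for constant data. It holds for $u_0$ because $S_t(-c)\le u(t)\le S_tc$ with $c=\|u_0\|_\infty$.
\end{proof}

\subsection{Comparison of the hypotheses}

\begin{proposition}\label{P:ex}
Assume \eqref{ND}. Then \eqref{H} holds in each of the following cases.
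\begin{enumerate}
\item[(a)] $\bff$ and $\bfA$ are polynomials.
\item[(b)] $b$ and $\bfa$ are periodic with a common period.
\item[(c)] $\bfa=0$, $|b'(\xi)|\le C(1+|\xi|)$, and the sets $\{\xi:|\tau+b(\xi)\cdot\lambda|<1\}$ have uniformly bounded measure for $\tau\in\R$, $|\lambda|=1$. This includes the fluxes of \cite[Theorem~1]{DV}.
\item[(d)] $\bfa=0$ and $b_i(\xi)=c_i^\pm|\xi|^{p_i}$ for large $\pm\xi$, where $c_i^\pm\ne0$ and the exponents $p_i>-2$ are distinct and nonzero.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat $[K,2K]$; the negative side is identical. Let $|\lambda|=1$.

(a) Let $d\ge1$ bound the degrees of $b$ and $\bfa$. Rescale $I$ to $[0,1]$ and use the equivalence of norms on polynomials of degree $d$. This gives $B_I\le C$ and $\max_{[-1,1]^2}|\cL_\lambda|\le C(K/|I|)^ds_I(\lambda)$. The left side is bounded below by \eqref{ND}. So $\gamma_I=1$ when $|I|=K^{d/(d+1)}$ and $K$ is large. The number of disjoint such intervals in $[K,2K]$ tends to infinity.

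(b) All translates of an interval by multiples of the period have the same $\gamma_I>0$.

(c) Take $|I|=K^{1/2}$. For $\ell\ge1$ the sets $\{|\tau+b\cdot\lambda|<\ell\}$ have measure at most $C\ell$. Since $\omega_I\le2/|I|$, it follows that $s_I(\lambda)\ge c|I|$. Hence $B_I\le CK$, and $\gamma_I=1$ for large $K$.

(d) Let $I=KI_0$ with $I_0\subset[1,2]$ fixed. For large $K$, scaling shows that $B_I$ is independent of $K$ and $s_I(\lambda)\ge c(I_0)K^{\min p_i}$. So $\gamma_I=1$ for large $K$. We may use any fixed number of disjoint intervals $I_0$.
\end{proof}

\begin{proposition}\label{P:lattice}
Condition \eqref{EFM} implies that $\Gamma$ is a lattice and that \eqref{ND} holds.
\end{proposition}

\begin{proof}
The vectors $n/|n|$ are dense in the unit sphere of $\R^P$. By Fatou's lemma, \eqref{EFM} holds with $\theta_n$ replaced by any $\theta=\sum t_j\lambda_j$, $|t|=1$. Suppose such a $\theta$ were degenerate on an open interval. For a suitable $\tau$, the first fraction in \eqref{EFM} would equal $1$ there for every $\delta$, which is impossible as $\delta\to0$. In particular $\theta\ne0$, so the $\lambda_j$ are linearly independent over $\R$. Both assertions follow.
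\end{proof}

\section{General frequency groups}\label{S:7}

\subsection{Non-existence}

\begin{proof}[Proof of Theorem~\ref{T:4}(i)]
Let $t_k=16^k$. Since $\Gamma$ is not discrete, we can choose $\lambda_k\in\Gamma\setminus\{0\}$ with strictly decreasing lengths and
$$
6t_k^2\,|\lambda_k|\max_{|\xi|\le3t_k}\big(1+|b(\xi)|+|\bfa(\xi)|\big)\le1 .
$$
The noise $g_k=2^{-k}\cos(\lambda_k\cdot x)$ is admissible, with $D_0\le1$. Take $u_0=0$ and $g_k^n=g_k\one_{k\le n}$. By \eqref{energy}, $\E\|u_n(t)\|_2^2\le t$ and $\E\int_0^t\Me|q_n|\,ds\le t$.

Fix $k$. Let $\psi\in C_c^1((-3t_k,3t_k);[0,1])$ equal $1$ on $[-t_k,t_k]$, with $|\psi'|\le1/t_k$. For large $n$, integrate \eqref{kin} over $[0,t_k]$ with $\lambda=\lambda_k$. The left side is the $\lambda_k$-th Fourier coefficient of $\int_0^{u_n(t_k)}\psi$, so its modulus is at most $\|u_n(t_k)\|_1$. Each drift term has expected modulus at most $1$. The stochastic term differs from $2^{-k-1}\beta_k(t_k)$ by a variable with second moment at most $\int_0^{t_k}\E\mm(|u_n|>t_k)\,dt\le1$. Letting $n\to\infty$, we find
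$$
\E\big(2^{-k-1}|\beta_k(t_k)|-\|S_{t_k}0\|_1\big)^+\le3 .
$$
The Gaussian variable $2^{-k-1}\beta_k(t_k)$ has standard deviation $2^{k-1}$. Thus $\|S_{t_k}0\|_1\to\infty$ in probability. But if $v$ were a stationary solution, then $\|S_t0\|_1\le\|v(t)\|_1+\|v(0)\|_1$ would be bounded in probability.
\end{proof}

\subsection{Convex flux and homogeneous noise}

We now assume the hypotheses of Theorem~\ref{T:4}(ii). They imply \eqref{noise} and \eqref{ND}. Replacing $f$ by $f(m+\cdot)$, we take $m=0$.

We approximate by truncating the series for $Z$, taking $\sigma_n=\sigma+n^{-1}\mathrm{Id}$, and letting $f_n''$ be a mollification of $\min(f'',n)$, with $f_n(0)=f(0)$ and $f_n'(0)=f'(0)$. For large $n$ we have $f_n''\ge\kappa$, and $|f_n|$ is bounded by a fixed polynomial. By \eqref{Lp}, $f_n(u_n)\to f(u)$ in $L^1(\Omega\times(0,T)\times\G)$. So $u$ satisfies Duhamel's formula for the semigroup $\exp(t\,\bfa:D^2)$.

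Let $u_0=\po_1H$ with $H\in C^\infty(\G)$. For a regular problem, omitting the index $n$, let $h$ solve the linear equation $dh=(\bfa:D^2h-f(u))\,dt+dZ$ with $h(0)=H$. Then $\po_1h=u$, so
\begin{equation}\label{HJ}
dh+f(\po_1h)\,dt=\bfa:D^2h\,dt+dZ .
\end{equation}
By the maximum principle, the uniform distance between two solutions of \eqref{HJ} is nonincreasing.

\begin{lemma}\label{L:relax}
The set $\cK_M=\{\po_1H:H\in C^\infty(\G),\ \|H\|_{C^2}\le M\}$ is relaxing.
\end{lemma}

\begin{proof}
Consider a regular problem with $Z=0$. Then $\|h(t)+tf(0)\|_\infty\le M$. The function $z=\po_1^2h$ solves $\po_tz+f'(u)\po_1z+f''(u)z^2=\bfa:D^2z$, which gives Ole\u{\i}nik's bound $z\le1/(\kappa t)$. Taylor's formula in $x_1$ now gives $|\po_1h|^2\le4M/(\kappa t)$. This bound passes to the limit.
\end{proof}

The next lemma shows that the solution does not accumulate at low frequencies. Let $A_\ell=\exp(\ell^2\po_1^2)$, a Gaussian average in $x_1$ at scale $\ell$.

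\begin{lemma}\label{L:low}
Let $u=S_t(\po_1H)$ with $H\in C^\infty(\G)$. Then
$$
\sup_{T\ge1}\ET\big(\|u\|_2^2+\|f(u)\|_1\big)<\infty,\qquad\lim_{\ell\to\infty}\limsup_{T\to\infty}\ET\|A_\ell u\|_1=0 .
$$
\end{lemma}

\begin{proof}
In Steps 1 and 2 we work with a regular problem. The constants $C$ and $C_\tau$ do not depend on $n$.

\emph{Step 1: growth of the potential.} Let $\phi$ solve \eqref{HJ} with $\phi(0)=0$. Put
$$
\Lambda(t)=-\E\Me\phi(t),\qquad e(t)=\E\Me h(t)=\Me(H)-\int_0^t\E\Me f(u)\,ds .
$$
The law of $Z$ is invariant under translations, so $\E\phi(t,x)=-\Lambda(t)$ for every $x$. The maximum principle gives
\begin{equation}\label{phi}
\|\phi(t)-Z(t)\|_\infty\le\int_0^t\big(\|f(\po_1Z)\|_\infty+\|\bfa:D^2Z\|_\infty\big)ds .
\end{equation}
All moments of $\sup_{s\le t}\|Z(s)\|_{C^2}$ are bounded uniformly in $n$. Comparing $\phi$ with the solution restarted from zero at time $s$, we get $|\Lambda(t+s)-\Lambda(t)|\le\E\|\phi(s)\|_\infty\le C$ for $s\le1$. Therefore
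\begin{equation}\label{Lam}
|\Lambda(t)|\le C(1+t),\qquad|e(t)+\Lambda(t)|\le\|H\|_\infty .
\end{equation}
Both $e$ and $\Lambda$ converge as $n\to\infty$, and \eqref{Lam} persists. Since $f(s)\ge\kappa s^2/4-C$, the first assertion follows.

\emph{Step 2: shearing.} Fix $\tau>0$, $v\in\R$ and $x\in\G$. For $s\le\tau$ and $y\in\R^N$ put $\tilde h(s,y)=h(s,x+y+v(\tau-s)\bfe_1)$. It solves \eqref{HJ} with $f(\xi)$ replaced by $f(\xi)+v\xi$ and $Z$ replaced by
$$
\tilde Z(s,y)=\int_0^sZ\big(ds',x+y+v(\tau-s')\bfe_1\big).
$$
In $\tilde Z$ each pair $(\beta_{2k-1},\beta_{2k})$ is integrated against a deterministic rotation. Hence $\tilde Z$ has the law of $Z$.

Let $\tilde\phi$ solve \eqref{HJ} with flux $f$, noise $\tilde Z$ and $\tilde\phi(0)=0$. Put $p=\po_1\tilde\phi$ and $\mathcal P=\po_s+f'(p)\po_1-\bfa:D^2$. By uniform convexity, $w=\tilde h-\tilde\phi$ satisfies
$$
\mathcal Pw\le-\frac\kappa2(\po_1w)^2-v\,\po_1w-vp\le\frac{v^2}{2\kappa}-vp .
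$$
With the noise frozen and an auxiliary Brownian motion $B$, let
$$
dX_r=-f'(p(\tau-r,X_r))\bfe_1\,dr+\sqrt2\,\sigma\,dB_r,\qquad X_0=0 .
$$
Apply It\^o's formula to $w(\tau-r,X_r)$ and average over $B$ and the noise. The joint law of $(p,X)$ does not depend on $x$, $v$ or $H$. We obtain
\begin{equation}\label{shear}
\E h(\tau,x)\le-\Lambda(\tau)+\bar H(x+v\tau\bfe_1)+c_\tau v+\frac{v^2\tau}{2\kappa},
\end{equation}
where $\bar H=\E H(\cdot+X_\tau)$ and $c_\tau=-\E\int_0^\tau p(\tau-r,X_r)\,dr$ is a finite constant.

We also need the bound $\E|X_\tau|\le C_\tau$. By convexity,
\begin{align*}
\mathcal P(\tilde\phi-\tilde Z)&=f'(p)(p-\po_1\tilde Z)-f(p)+\bfa:D^2\tilde Z\\
&\ge|f'(p)|-\max_\pm f(\po_1\tilde Z\pm1)+\bfa:D^2\tilde Z .
\end{align*}
Integrating along $X$ and using \eqref{phi}, we get $\E\int_0^\tau|f'(p(\tau-r,X_r))|\,dr\le C_\tau$, and the bound follows.

Fix $L>0$. For each $x$, take the smaller of the two bounds \eqref{shear} with $v=\pm L/\tau$, and then average in $x$. We use $\min(a,a')=\frac12(a+a')-\frac12|a-a'|$, and the inequality $\|\varphi+c\|_1\ge\frac12\|\varphi\|_1$, valid for $\Me(\varphi)=0$ and $c\in\R$. The result is
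$$
e(\tau)\le\Me(H)-\Lambda(\tau)+\frac{L^2}{2\kappa\tau}-\frac14\|\bar H(\cdot+L\bfe_1)-\bar H(\cdot-L\bfe_1)\|_1 .
$$
The last norm equals $2L\|\mathcal A\po_1H\|_1$. Here $\mathcal A\varphi=\E\varphi(\cdot+Y)$, with $Y=X_\tau+Y'\bfe_1$ and $Y'$ an independent uniform variable on $[-L,L]$. The operator $\mathcal A$ is deterministic and does not depend on $H$. Restarting at time $t$, we conclude that
\begin{equation}\label{gain}
\frac L2\,\E\|\mathcal Au(t)\|_1\le e(t)-e(t+\tau)-\Lambda(\tau)+\frac{L^2}{2\kappa\tau}.
\end{equation}

\emph{Step 3: conclusion.} For $\ell\ge1$ let $\mathcal G_\ell=\exp(\sqrt\ell\,\bfa:D^2)A_\ell$, with the matrix $\bfa$ of \eqref{eq}. Since $\bfa+\bfe_1\otimes\bfe_1$ is positive definite, this is convolution with a Gaussian whose gradient has $L^1$ norm at most $C\ell^{-1/4}$. Hence
$$
\|\mathcal G_\ell\varphi\|_1\le\|\mathcal A\varphi\|_1+\|\mathcal G_\ell(\varphi-\mathcal A\varphi)\|_1\le\|\mathcal A\varphi\|_1+C\ell^{-1/4}(C_\tau+L)\|\varphi\|_1 .
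$$
Insert this in \eqref{gain}, let $n\to\infty$, and average in $t$. Put $\bar\Lambda=\limsup_{t\to\infty}\Lambda(t)/t$, which is finite. By \eqref{Lam}, the average of $e(t)-e(t+\tau)$ over $[0,T]$ has upper limit at most $\tau\bar\Lambda$. Thus
$$
\limsup_{\ell\to\infty}\limsup_{T\to\infty}\ET\|\mathcal G_\ell u\|_1\le\frac{2\tau}L\Big(\bar\Lambda-\frac{\Lambda(\tau)}\tau\Big)+\frac L{\kappa\tau}.
$$
Take $L=\ve\tau$, let $\tau\to\infty$ along a sequence realizing $\bar\Lambda$, and let $\ve\to0$. This shows that the left side is zero.

Finally, $\po_1A_\ell$ has norm at most $C/\ell$ on $L^1(\G)$. Duhamel's formula and It\^o's isometry give
$$
\E\|A_\ell u(t+\sqrt\ell)\|_1\le\E\|\mathcal G_\ell u(t)\|_1+\frac C\ell\Big(\int_t^{t+\sqrt\ell}\E\|f(u)\|_1\,ds+\ell^{1/4}\Big).
$$
By the first assertion, the long-time average of the last term is $O(\ell^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:4}(ii)]
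Let $u$ be as in Lemma~\ref{L:low} and $U=\rho_r*[u]_R$. The operator $1-A_\ell$ is $\po_1$ composed with a convolution in $x_1$ with an integrable kernel. So $U-A_\ell U$ is the $x_1$-derivative of a function whose derivatives of order at most two are bounded by some $M=M(R,r,\ell)$. Convolving with Bochner--Fej\'er kernels shows that $U-A_\ell U$ lies in the $L^1$ closure of $\cK_M$. Hence
$$
\dist(u,\cK_M)\le2\|u-U\|_1+\|A_\ell u\|_1 .
$$
By Lemma~\ref{L:low} and Corollary~\ref{C:reg}, the long-time average of the expectation of the right side is arbitrarily small for suitable $R,r,\ell$. By Lemma~\ref{L:relax}, $\po_1H$ is tame.

Proposition~\ref{P:tame} now gives an invariant measure on $L^1_0$. It also gives the first limit in \eqref{mix} for data in the closure of $\{\po_1H\}$, which is
$$
\mathcal X=\{v\in L^1(\G):\hat v(\lambda)=0\text{ whenever }\lambda\cdot\bfe_1=0\}.
$$
Let $u_0$ be any trigonometric polynomial of mean zero. If $\lambda\cdot\bfe_1=0$, Duhamel's formula gives $\widehat{S_tu_0}(\lambda)=e^{-t\bfa\lambda\cdot\lambda}\hat u_0(\lambda)$, and $\bfa\lambda\cdot\lambda>0$ unless $\lambda=0$. So $S_t0\in\mathcal X$, and $S_tu_0$ differs from an element of $\mathcal X$ by a deterministic function tending to zero. Restarting at a large time and using contraction, we get $\|S_tu_0-S_t0\|_1\to0$ a.s. By density this holds for all $u_0\in L^1_0$, which proves mixing.
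\end{proof}

\appendix

\section{A multiplier lemma}

\begin{lemma}\label{L:mult}
Let $\Pi$ be the sum of two nonnegative convex forms on $\R^N$, of degrees two and four, with $\Pi(\lambda)>0$ for $\lambda\ne0$. Let $\tau>0$. There is $H_0\ge0$ with $\int_{\R^N}H_0\le C_N\tau$ and the following property. For every complex polynomial $P$ of degree at most two with $|P|^2\le\Pi$,
$$
P(\lambda)\int_0^{\tau^2}e^{-r\Pi(\lambda)}dr=\int_{\R^N}e^{-i\lambda\cdot z}h_P(z)\,dz\qquad\text{with }|h_P|\le H_0 .
$$
\end{lemma}

\begin{proof}
For $r>0$ the set $\{r\Pi\le1\}$ is a symmetric convex body. By John's theorem there is an invertible linear map $T_r$ such that $\tilde\Pi=r\Pi\circ T_r$ is at most $1$ on the unit ball and at least $1$ on the sphere of radius $\sqrt N$. So the coefficients of $\tilde\Pi$ and of $\tilde P=\sqrt r\,P\circ T_r$ are bounded by $C_N$. By homogeneity, $\tilde\Pi(\lambda)\ge|\lambda|^2/N$ for $|\lambda|\ge\sqrt N$.

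The functions $\tilde Pe^{-\tilde\Pi}$ therefore lie in a bounded subset of the Schwartz space depending only on $N$. Let $H_r(z)$ be the supremum, over the polynomials $P$ in the statement, of the modulus of the inverse Fourier transform of $Pe^{-r\Pi}$ at $z$. It is continuous in $(r,z)$, and
$$
H_r(z)\le C_Nr^{-1/2}|\det T_r|\,(1+|T_r^\top z|)^{-N-1}.
$$
Hence $\int H_r\le C_Nr^{-1/2}$, and $H_0=\int_0^{\tau^2}H_r\,dr$ has the required properties.
\end{proof}

\end{document}
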